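# A short proof of the classification of spherically symmetric instantons on the Euclidean Schwarzschild manifold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nagy and Oliveira classified the spherically symmetric SU(2) instantons on the Euclidean Schwarzschild manifold by developing an existence theory for the Kazdan–Warner equation on noncompact surfaces. We give a short, self-contained proof of their full theorem. We take as the unknown the magnetic field of the associated vortex, a function with values in $[0,1]$ and prescribed integral. One application of Schauder's fixed point theorem then constructs every solution. The a priori bound, uniqueness and the comparison needed for sharp decay all follow from Liouville's theorem for subharmonic functions.

## 1. Introduction

The Euclidean Schwarzschild manifold of mass $m>0$ is $X=\mathbb R^2\times S^2$ with the metric
$$
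g=\Big(1-\frac{2m}r\Big)d\tau^2+\Big(1-\frac{2m}r\Big)^{-1}dr^2+r^2g_{S^2},\qquad r\ge 2m,\quad \tau\in\mathbb R/8\pi m\mathbb Z,
$$
where $g_{S^2}$ is the unit round metric. Its group of orientation-preserving isometries is $\mathrm{Isom}_+=\mathrm S(\mathrm O(2)\times \mathrm O(3))$.

An *instanton* is a smooth anti-self-dual SU(2) connection $D$ of finite energy
$$
E=\frac1{8\pi^2}\int_X|F_D|^2\,d\mathrm{vol},\qquad |\xi|^2=-\operatorname{tr}\xi^2\ \text{ on }\mathfrak{su}(2).
$$
It is *spherically symmetric* if its gauge class is fixed by SO(3), and *reducible* if its holonomy lies in a circle subgroup. Let $\mathcal M_E$ be the set of gauge classes of spherically symmetric instantons of energy $E$.

The *weak $L^2_1$ topology* is defined by sequences, as in Uhlenbeck's compactness theorem: $[D_j]\to[D]$ if, after gauge transformations, $D_j\to D$ weakly in $L^2_1$ on every compact domain. Global norms are discussed in Section 8.

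**Theorem** (Nagy–Oliveira [NO, Main Theorem]).

**(a)** *A spherically symmetric instanton is irreducible if and only if $0<E<2$.*

**(b)** *For $0<E<1$, $\mathcal M_E$ is a single point, which is fixed by $\mathrm{Isom}_+$.*

**(c)** *For $1\le E<2$, $\mathcal M_E$ is canonically homeomorphic to $\mathbb C\cup\{\infty\}$ in the weak $L^2_1$ topology. The homeomorphism sends an instanton to the zero of its Higgs field, or to $\infty$ if there is none. The fixed points of $\mathrm{Isom}_+$ are exactly $0$ and $\infty$.*

**(d)** *The instantons in $\mathbb C\subset\mathcal M_1$ satisfy $|F_D|_g\asymp r^{-3}$ as $r\to\infty$. All other irreducible spherically symmetric instantons satisfy $|F_D|_g\asymp r^{-2}$.*

Here $\asymp$ means that the ratio lies between two positive constants. The Higgs field is the function $\phi$ of Section 2.

### Previous work

Charap and Duff [CD] found an irreducible instanton of energy 1, and instantons of energy $2n^2$ which Etesi and Hausel [EH] showed to be abelian. Further static families were studied in [BR, MT].

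The only proof of the Theorem that I know is that of [NO]. It begins with the reduction to abelian vortices due to Witten [Wi], Taubes [T] and García-Prada [GP]. It then proves two existence theorems for the Kazdan–Warner equation on noncompact surfaces. These use conformal compactification, sub- and supersolutions, exhaustion, hyperbolic barriers and an $L^1$ bound obtained by contradiction. A Green's operator estimate gives continuity in the parameters.

Two other results are close to the analytic part of the problem.

- Baptista and Biswas [BB] treat vortices of nonintegral flux on surfaces with conical points. The surface here has a cusp, which is outside their hypotheses.
- Once the zeros of the Higgs field are fixed, the vortex equation can be rewritten as $\Delta v+\kappa e^{2v}=0$ on the Euclidean plane, with $\kappa\le0$ decaying like a power. Cheng and Ni [CN] classified the solutions of such equations. Their theorem could replace Proposition 5 below, but we do not use it.

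### What is new

The contribution is the proof, and its main step is Proposition 5. We truncate the vortex equation so that it becomes a fixed point problem on a bounded convex subset of $L^2$. The hypotheses of Schauder's theorem then follow from dominated convergence alone, and Liouville's theorem removes the truncation. This treats all energies and all positions of the zero together, including the borderline case $E=1$. The outcome is the uniform description
$$
\mathcal M_E\cong\mathbb P(V_E),\qquad V_E=\{p\in\mathbb C[z]:\deg p\le E\},\qquad 0<E<2 .
$$
Choosing a constant by a mass constraint inside a fixed point map is a familiar device for Liouville-type equations; see for example [WY]. The reduction in Section 2 and the identity (7) are classical, and we include their derivations.

We use no result of [NO], and no existence theorem for vortices or for the Kazdan–Warner equation. Beyond textbook Lie theory, functional analysis and linear theory of the Laplacian, we need only **Schauder's theorem** [GT, Corollary 11.2]: a continuous self-map of a nonempty closed convex subset of a Banach space has a fixed point if its image is relatively compact.

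## 2. Reduction to vortices

Put $\rho=r/2m-1$, $t=\tau/4m$ and $s=\frac12(\rho+\log\rho)$. Then $z=e^{s+it}$ identifies $\mathbb R^2$ with $\mathbb C$, and
$$
\tilde g:=r^{-2}g=g_\Sigma+g_{S^2},\qquad g_\Sigma=\lambda\,(ds^2+dt^2)=\frac{4e^{-\rho}}{(1+\rho)^3}|dz|^2,\qquad \lambda=\frac{4\rho}{(1+\rho)^3}.
$$
The area form of $g_\Sigma$ is $\mu=2(1+\rho)^{-2}d\rho\wedge dt$. Thus
$$
\int_{\mathbb C}\mu=4\pi,\qquad\lambda\asymp s^{-2},\qquad r\asymp s\qquad(s=\log|z|\to\infty). \tag{1}
$$
Anti-self-duality and energy are conformally invariant, so we work with $\tilde g$. Norms of forms refer to $\tilde g$ unless marked otherwise. We write $\Delta=\lambda^{-1}(\partial_s^2+\partial_t^2)$ for the Laplacian of $g_\Sigma$.

Let $e_1,e_2,e_3$ be the standard basis of $\mathfrak{su}(2)$, with $[e_1,e_2]=e_3$ cyclically and $|e_j|^2=\frac12$. Identify the span of $e_1,e_2$ with $\mathbb C$, so that $\operatorname{ad}e_3$ is multiplication by $i$. Write $S^2=\mathrm{SU}(2)/H$ with $H=\exp(\mathbb Re_3)$. On SU(2), put $k^{-1}dk=\sum\theta_je_j$ and $\theta=\theta_1+i\theta_2$. Then
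$$
g_{S^2}=\theta_1^2+\theta_2^2,\qquad d\theta=-i\theta_3\wedge\theta,\qquad d\theta_3=\theta_2\wedge\theta_1=:\omega .
$$
Orient $X$ by $\mu\wedge\omega$. The choice is immaterial, since $z\mapsto\bar z$ is an isometry.

**Lifting the rotations.** Let $D$ be a spherically symmetric instanton on a principal bundle $P$. Consider the automorphisms of $P$ that preserve $D$ and cover a rotation. They form a closed group of isometries of the metric on $P$ defined by $g$ and $D$, hence a Lie group by the Myers–Steenrod theorem. This group surjects onto SO(3). Since $\mathfrak{so}(3)$ is semisimple, the surjection of Lie algebras splits. As SU(2) is simply connected, it therefore acts on $P$, preserving $D$ and covering the rotations.

**The invariant connection** (cf. [Wa]). The circle $H$ fixes $\mathbb C\times\{H\}\subset X$ pointwise. Over this set it acts on the associated rank-two bundle with constant weights $\pm n$, where $n\ge0$ is an integer. Bundles over $\mathbb C$ are trivial, so $P$ has a section $\sigma$ over this set with $\eta\cdot\sigma=\sigma\eta^n$ for $\eta\in H$.

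Pull back the connection form by $(z,k)\mapsto k\cdot\sigma(z)$. The result determines $D$ and is left invariant. So it has the form $A=\alpha+\Lambda_z(k^{-1}dk)$, with $\alpha$ an $\mathfrak{su}(2)$-valued 1-form on $\mathbb C$ and $\Lambda_z\in\operatorname{End}\mathfrak{su}(2)$. Equivariance under $H$ says that
$$
\Lambda e_3=ne_3,\qquad\Lambda\circ\mathrm{Ad}_\eta=\mathrm{Ad}_{\eta^n}\circ\Lambda,\qquad\mathrm{Ad}_{\eta^n}\alpha=\alpha .
$$
If $n=0$, then $\Lambda=0$. The curvature is then a multiple of $\mu$, and anti-self-duality makes it zero.

If $n\ge1$, comparing weights gives
$$
A=(n\theta_3-a)e_3+\phi\,\theta ,
$$
where $a$ is a real 1-form on $\mathbb C$, $\phi$ is a complex function on $\mathbb C$, and $\phi\equiv0$ unless $n=1$. With $d_a\phi=d\phi-ia\phi$, the curvature is
$$
F=\big((n-|\phi|^2)\,\omega-da\big)e_3+d_a\phi\wedge\theta. \tag{2}
$$
The forms $\mu-\omega$ and $dz\wedge\theta$ are anti-self-dual, while $\mu+\omega$ and $d\bar z\wedge\theta$ are self-dual. So $F$ is anti-self-dual exactly when $da=(n-|\phi|^2)\mu$ and $(d_a\phi)^{0,1}=0$. In that case $|F|^2=(n-|\phi|^2)^2+|d_a\phi|^2$.

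If $\phi\equiv0$, then $D$ is reducible and $E=2n^2$ by (1). It therefore remains to study $n=1$.

**Vortices.** A *vortex* is a smooth pair $(a,\phi)$ on $\mathbb C$ such that
$$
da=f\mu,\qquad(d_a\phi)^{0,1}=0,\qquad\text{where } f:=1-|\phi|^2. \tag{3}
$$
Every vortex comes from a spherically symmetric anti-self-dual connection on $X$. In the trivialization $(z,kH)\mapsto(k\cdot\sigma(z))k^{-1}$ this connection is
$$
\mathrm{Ad}_k\big(-a\,e_3+(\phi-1)\theta\big), \tag{4}
$$
and it satisfies
$$
r^4|F_D|_g^2=f^2+|d_a\phi|^2,\qquad E=\frac1{2\pi}\int\big(f^2+|d_a\phi|^2\big)\mu. \tag{5}
$$
The change $(a,\phi)\mapsto(a+d\chi,e^{i\chi}\phi)$ is a gauge transformation of $D$.

Suppose that $\Delta U=f$ on a disc or on $\mathbb C$. Then $a-*dU$ is closed, so there is a gauge in which $a=*dU$. Writing $\phi=pe^{-U}$, we have $d_a\phi=e^{-U}(dp-2p\,\partial U)$. So the second equation in (3) says that $p$ is holomorphic, and
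$$
a=*dU,\qquad\phi=pe^{-U},\qquad d_a\phi=e^{-U}(p'-2p\,\partial_zU)\,dz. \tag{6}
$$
Differentiating $|p|^2e^{-2U}$ twice gives the gauge-invariant identity
$$
\tfrac12\Delta|\phi|^2=|d_a\phi|^2-f|\phi|^2. \tag{7}
$$

## 3. Two lemmas

Asymptotic statements refer to $s=\log|z|\to\infty$ and are uniform in $t$. We write $y_+=\max(y,0)$.

**Lemma 1** (Liouville). *Let $h:\mathbb C\to[0,\infty)$ be continuous, subharmonic on $\{h>0\}$, and $o(s)$. Then $h$ is constant.*

*Proof.* The sub-mean inequality is trivial at zeros of $h$, so $h$ is subharmonic on $\mathbb C$. Fix $z_0$ and $\delta,\varepsilon>0$. On $|z-z_0|>\delta$, the function $h-\varepsilon\log(|z-z_0|/\delta)$ is subharmonic and tends to $-\infty$ at infinity. So it is at most $\max_{|z-z_0|=\delta}h$. Letting $\varepsilon\to0$ and then $\delta\to0$ gives $h\le h(z_0)$, and $z_0$ was arbitrary. ∎

For $0<E<2$, put
$$
K_E=\Big\{f\in L^2(\mu):\ 0\le f\le1,\ \int f\mu=2\pi E\Big\}.
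$$
This set is closed, bounded and convex, hence weakly sequentially compact. It contains the constant $E/2$. For $f\in K_E$, define
$$
U_f(z)=\frac1{2\pi}\int\log\Big|1-\frac zw\Big|\,f(w)\,\mu(w).
$$
For fixed $z$, the kernel has only logarithmic singularities and is bounded near $w=\infty$, so it lies in $L^2(\mu)$. Hence
$$
f_j\rightharpoonup f\ \text{ in }L^2(\mu)\quad\Longrightarrow\quad U_{f_j}\to U_f\ \text{ pointwise}. \tag{8}
$$
As a logarithmic potential of a bounded density, $U_f$ is $C^1$, satisfies $\Delta U_f=f$ weakly, and has
$$
2\partial_zU_f=\frac1{2\pi}\int\frac{f(w)}{z-w}\,\mu(w).
$$
The Euclidean density of $\mu$ is bounded and integrable, and $U_f(0)=0$. So the functions $U_f$, $f\in K_E$, are uniformly bounded in $C^1$ on each compact set.

Let $B_z$ be the Euclidean disc of radius $|z|/2$ about $z$. By (1),
$$
\mu(w)\asymp s^{-2}|z|^{-2}\,d^2w\quad\text{on }B_z. \tag{9}
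$$

**Lemma 2.** *Uniformly for $f\in K_E$,*
$$
2z\,\partial_zU_f=E+O(s^{-1}),\qquad U_f=Es+o(s).
$$
*If moreover $f=O(s^{-1})$, then $2z\,\partial_zU_f=E+O(s^{-2})$.*

*Proof.* Suppose that $f=O(s^{-\ell})$ with $\ell\in\{0,1\}$. We have
$$
2z\,\partial_zU_f-E=\frac1{2\pi}\int\frac{w}{z-w}\,f(w)\,\mu(w).
$$
Split the plane into three regions.

- On $|w|\le|z|^{1/2}$, the kernel is $O(|z|^{-1/2})$, and so is the contribution.
- On $B_z$, we have $\int_{B_z}|w|\,|z-w|^{-1}d^2w=O(|z|^2)$. By (9) the contribution is $O(s^{-2-\ell})$.
- Elsewhere the kernel has modulus at most 3. By (1) the contribution is $O\big(\int_{s/2}^\infty y^{-2-\ell}dy\big)=O(s^{-1-\ell})$.

This proves both gradient estimates. Integrating $\partial_sU_f=\operatorname{Re}(2z\,\partial_zU_f)$ gives the estimate for $U_f$. ∎

## 4. The energy

**Proposition 3.** *A vortex has finite energy if and only if $|\phi|\le1$. In that case $E=\frac1{2\pi}\int f\mu$.*

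*Proof.* Suppose that the energy is finite, and let $h=(|\phi|^2-1)_+$. By (7), $\Delta h>0$ wherever $h>0$. So $h$ and $h^2$ are subharmonic on $\mathbb C$. The sub-mean inequality, (9) and (5) give
$$
h(z)^2\le\frac4{\pi|z|^2}\int_{B_z}h^2\,d^2w\le Cs^2\int_{B_z}f^2\mu=o(s^2).
$$
By Lemma 1, $h$ is constant. The constant is $0$, since $\Delta h>0$ wherever $h>0$.

Conversely, suppose that $|\phi|\le1$. By (7), $f^2+|d_a\phi|^2=f+\frac12\Delta|\phi|^2$. If $M(s)$ is the mean of $|\phi|^2$ on the circle $|z|=e^s$, then
$$
\int_{|z|<e^s}\big(f^2+|d_a\phi|^2\big)\mu=\int_{|z|<e^s}f\mu+\pi M'(s).
$$
Both integrals are nondecreasing in $s$, and the second is bounded. So $M'$ has a limit in $(-\infty,\infty]$. The limit is $0$ because $0\le M\le1$. ∎

**Proof of (a).** An irreducible spherically symmetric instanton is not flat, and it comes from a vortex with $\phi\not\equiv0$. Hence
$$
0<E=2-\frac1{2\pi}\int|\phi|^2\mu<2.
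$$
Conversely, let $0<E<2$. Then $n=1$ by Section 2. If $D$ were reducible, its curvature at each point would take values in a line of $\mathfrak{su}(2)$. Wherever $d_a\phi\ne0$, the values of the mixed component $d_a\phi\wedge\theta$ in (2) span a plane. So $d_a\phi\equiv0$. Then $|\phi|$ is constant, and (7) gives $f\equiv0$ or $f\equiv1$. Thus $E\in\{0,2\}$, a contradiction. ∎

## 5. The classification

Fix $0<E<2$. Call $(f,p)\in K_E\times V_E$ a *normalized pair* if
$$
f=1-|p|^2e^{-2U_f}. \tag{10}
$$
Here $p\neq0$, because $E<2$. Elliptic regularity applied to $\Delta U_f=1-|p|^2e^{-2U_f}$ shows that $U_f$ is smooth. So (6) with $U=U_f$ defines a vortex, whose energy is $E$ by Proposition 3.

**Proposition 4.** *Every vortex of energy $E$ is gauge equivalent to one given by a normalized pair.*

*Proof.* By Proposition 3, $f\in K_E$. Since $f$ is smooth, so is $U_f$. In the gauge (6) with $U=U_f$, the function $p$ is entire. By Lemma 2,
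$$
|p|\le e^{U_f}=|z|^{E+o(1)}.
$$
By Cauchy's estimates, $p$ is a polynomial of degree at most $E$. ∎

**Proposition 5.** *For every nonzero $q\in V_E$ there is a normalized pair $(f,p)$ with $p\in\mathbb Cq$. It is unique up to multiplying $p$ by a constant of modulus one.*

*Proof. Existence.* For $f\in K_E$ and $c>0$, put
$$
I_f(c)=\int\big(1-c|q|^2e^{-2U_f}\big)_+\,\mu .
$$
The integrand lies in $[0,1]$, the area is finite, and $q\ne0$ almost everywhere. So $I_f$ is continuous and nonincreasing, and it is strictly decreasing as long as it is positive. Its limits at $0$ and $\infty$ are $4\pi$ and $0$. Hence there is a unique $c(f)$ with $I_f(c(f))=2\pi E$. Define
$$
T:K_E\to K_E,\qquad Tf=\big(1-c(f)|q|^2e^{-2U_f}\big)_+ .
$$

Suppose that $f_j\rightharpoonup f$ in $K_E$. By (8) and dominated convergence, $I_{f_j}\to I_f$ pointwise. Since $I_f(c')>2\pi E>I_f(c'')$ whenever $c'<c(f)<c''$, it follows that $c(f_j)\to c(f)$. So $Tf_j\to Tf$ pointwise, and therefore in $L^2(\mu)$. Thus $T$ is continuous, and its image is compact because $K_E$ is weakly sequentially compact. Schauder's theorem gives $f\in K_E$ with $Tf=f$.

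It remains to remove the truncation. Let $p=\sqrt{c(f)}\,q$ and
$$
h=(\log|p|-U_f)_+ .
$$
On the open set $\{h>0\}$ we have $f=Tf=0$, so $h$ is harmonic there. Since $\deg p\le E$, Lemma 2 gives $h=o(s)$. By Lemma 1, $h$ is constant. A positive constant would force $f\equiv0$, contrary to $E>0$. So $|p|e^{-U_f}\le1$, and $Tf=f$ is exactly (10).

*Uniqueness.* Let $(f_1,p_1)$ and $(f_2,p_2)$ be normalized pairs with $p_1=\beta p_2$, $\beta\in\mathbb C^\times$. Put
$$
v=\log|\beta|-U_{f_1}+U_{f_2}.
$$
This function is smooth, and it is $o(s)$ by Lemma 2. Since $|\phi_1|=e^v|\phi_2|$,
$$
\Delta v=f_2-f_1=|\phi_2|^2(e^{2v}-1).
$$
So $|v|$ is subharmonic wherever it is positive. By Lemma 1, $v$ is constant. Hence $f_1=f_2$, and (10) gives $|\beta|=1$. ∎

Propositions 4 and 5 give a surjection
$$
\mathbb P(V_E)\to\mathcal M_E,\qquad[p]\mapsto[D_p].
$$
Because $f\ge0$, formula (2) gives
$$
f(z)=\sqrt2\,\Big|F_D|_{\{z\}\times S^2}\Big| . \tag{11}
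$$
So the SU(2) gauge class of $D$ determines $f$. By (10), $f$ determines $|p|$, and hence $[p]$. The surjection is therefore a bijection.

## 6. Topology and symmetry

**Proposition 6.** *The following are equivalent:*

1. *$[p_j]\to[p]$ in $\mathbb P(V_E)$;*
2. *after gauge transformations, $D_{p_j}\to D_p$ smoothly on compact sets;*
3. *$[D_{p_j}]\to[D_p]$ in the weak $L^2_1$ topology.*

*Proof.* Choose normalized pairs $(f_j,p_j)$ and $(f,p)$.

*1 implies 2.* Choose the phase of $p_j$ to minimize $\|p_j-p\|$, for a fixed norm on $V_E$. The functions $U_{f_j}$ are bounded in $C^1$ on compact sets. Since $|p_j|\le e^{U_{f_j}}$, the $p_j$ are bounded in $V_E$. Interior estimates for
$$
\Delta U_{f_j}=1-|p_j|^2e^{-2U_{f_j}}
$$
then bound all derivatives of $U_{f_j}$ on compact sets.

So every subsequence has a further subsequence along which $p_j\to q$ and $U_{f_j}\to U$ smoothly on compact sets. Along it, $f_j\to f_\infty:=1-|q|^2e^{-2U}$ pointwise, and hence in $L^2(\mu)$. Thus $f_\infty\in K_E$, and $U=U_{f_\infty}$ by (8). So $(f_\infty,q)$ is a normalized pair. In particular $q\ne0$, and therefore $[q]=[p]$. Uniqueness and the choice of phases give $(f_\infty,q)=(f,p)$. So the whole sequence converges, and by (6) and (4) so do the connections.

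*2 implies 3.* This is immediate.

*3 implies 1.* In the gauges provided by 3, Rellich's theorem gives strong local $L^2$ convergence of the connection forms. So the curvatures converge as distributions. All the curvatures, including the limit, have the same $L^2(X)$ norm. They therefore converge weakly, and then strongly, in $L^2(X)$. By (11), $f_j\to f$ in $L^2(\mu)$.

Let $[q]$ be a subsequential limit of $[p_j]$ in the compact space $\mathbb P(V_E)$. By the first part, the normalized pair belonging to $[q]$ has first entry $f$. Since $f$ determines $[p]$, we get $[q]=[p]$. ∎

**Proof of (b) and (c).** The group $\mathrm{Isom}_+$ normalizes SO(3), so it acts on $\mathcal M_E$. For $0<E<1$, $V_E$ consists of the constants. So $\mathcal M_E$ is one point, which is necessarily fixed.

For $1\le E<2$, identify $\mathbb P(V_E)$ with $\mathbb C\cup\{\infty\}$ by $[z-z_0]\mapsto z_0$ and $[1]\mapsto\infty$. Proposition 6 gives the stated homeomorphism.

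By (11), pulling back $D$ by $(\gamma_1,\gamma_2)\in\mathrm S(\mathrm O(2)\times\mathrm O(3))$ replaces $f$ by $f\circ\gamma_1$. The zero set of $\phi$ is $\{f=1\}$. So $\mathrm{Isom}_+$ acts on $\mathbb C\cup\{\infty\}$ through the standard action of $\mathrm O(2)$, whose fixed points are exactly $0$ and $\infty$. ∎

## 7. Curvature decay

**Proof of (d).** Let $(f,p)$ be a normalized pair. By (1), the norm of $dz/z$ is $\sqrt{2/\lambda}=O(s)$. Also $zp'/p=\deg p+O(|z|^{-1})$. So (6) gives
$$
|d_a\phi|\le Cs\,|\phi|\,\Big(\big|\deg p-2z\,\partial_zU_f\big|+|z|^{-1}\Big). \tag{12}
$$

*Case $\deg p<E$.* By Lemma 2, $|\phi|=|z|^{\deg p-E+o(1)}$. So $f\to1$, and $|d_a\phi|\to0$ by (12). By (5), $r^2|F_D|_g\to1$.

*Case $\deg p=E$.* Then $E=1$, and these are exactly the points of $\mathbb C\subset\mathcal M_1$. By (7), $\Delta f\le2f$. Since $f\ge0$ and $f\not\equiv0$, the strong maximum principle gives $f>0$.

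Fix a circle $|z|=R$ enclosing the zero of $p$. On and outside it, $u=\log|\phi|^2$ satisfies
$$
\Delta u=2(e^u-1),\qquad u<0,\qquad u=o(s),
$$
the last by Lemma 2.

Put $x=2m/r$. For functions of $x$ we have $\Delta\psi=\big(x^2(1-x)\psi'\big)'$. For $L,\varepsilon>0$, let
$$
\psi_1=-2\log(1+Lx),\qquad\psi_2=-\frac{\varepsilon x}{1-x}.
$$
Direct differentiation gives
$$
\begin{aligned}
\Delta\psi_1&=2(1-x)(e^{\psi_1}-1)+\frac{2Lx^2}{1+Lx}\ \ge\ 2(e^{\psi_1}-1),\\
\Delta\psi_2&=2\psi_2-\frac{\varepsilon x^2}{(1-x)^2}\ \le\ 2(e^{\psi_2}-1).
\end{aligned}
$$
Choose $L$ large and $\varepsilon$ small, so that $\psi_1\le u\le\psi_2$ on $|z|=R$. Extend $(\psi_1-u)_+$ and $(u-\psi_2)_+$ by zero inside this circle. Both functions satisfy the hypotheses of Lemma 1, so both vanish.

Thus $\psi_1\le u\le\psi_2$ for $|z|\ge R$, and
$$
f=1-e^u\asymp x\asymp s^{-1}.
$$
The last assertion of Lemma 2, together with (12), now gives $|d_a\phi|=O(s^{-1})$. By (5), $|F_D|_g\asymp r^{-3}$. ∎

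This completes the proof of the Theorem.

## 8. Remarks

**Global weak convergence.** Part (c) also holds for weak convergence in the global space $L^2_1(X,\tilde g)$, defined using the limit connection. By Proposition 6, it suffices to bound uniformly in this space the difference $B$ of two connections (4) given by normalized pairs of the same energy.

Put $b=a_1-a_2$. Lemma 2 bounds $|b|$ uniformly. So $B$ and its covariant derivatives along $S^2$ are uniformly bounded, and $\tilde g$ has finite volume. The derivatives along $\mathbb C$ are given by $\nabla b$ and
$$
d_{a_2}(\phi_1-\phi_2)=d_{a_1}\phi_1-d_{a_2}\phi_2+ib\phi_1 .
$$
The latter is bounded in $L^2$ by (5). For the former, note that $db=(f_1-f_2)\mu$ and $d^*b=0$. The metric $g_\Sigma$ is complete with bounded Gauss curvature $3x-1$, so the Weitzenböck formula bounds $\nabla b$ in $L^2$.

**The global norm of $g$ cannot be used in (c).** Let $D$ represent $\infty\in\mathcal M_1$, and let $D+B$ represent a point of $\mathbb C\subset\mathcal M_1$ in any gauge. Restrict both to the spheres $S_z=\{z\}\times S^2$ and let $z\to\infty$.

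For $D+B$ we have $|\phi|\to1$, so up to gauge its restriction tends to the trivial connection. Hence the rank-two bundle has unit sections $\xi_z$ with $\|(D+B)\xi_z\|_{L^2(S_z)}\to0$. For $D$ we have $\phi\to0$, and the limiting connection, of curvature $\omega e_3$, has no nonzero parallel section. So $\|D\xi_z\|_{L^2(S_z)}$, and therefore $\|B\|_{L^2(S_z)}$, stays bounded away from zero. These norms are conformally invariant, and integrating against $dr\,d\tau$ gives $B\notin L^2(X,g)$.

**Other metrics.** The proofs of (a) and of Propositions 3–6 use only that $g_\Sigma$ is a smooth conformal metric on $\mathbb C$ with $\lambda\asymp s^{-2}$. The number 2 enters as the area divided by $2\pi$. So for any such metric,
$$
\mathcal M_E\cong\mathbb{CP}^{\lfloor E\rfloor}\qquad\text{for }0<E<\mathrm{Area}/2\pi .
$$
This applies to the Euclidean Reissner–Nordström metrics, one of the extensions proposed in [NO, §6]. There $1-2m/r$ is replaced by $(1-r_+/r)(1-r_-/r)$ with $0\le r_-<r_+$, and $\tau$ has period $4\pi r_+^2/(r_+-r_-)$. The range of energies is $0<E<2r_+/(r_+-r_-)$.

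## References

[BB] J. M. Baptista and I. Biswas, *Abelian vortices with singularities*, Differential Geom. Appl. 31 (2013); arXiv:1207.0863.

[BR] Y. Brihaye and E. Radu, *On d = 4 Yang–Mills instantons in a spherically symmetric background*, Europhys. Lett. 75 (2006), 730.

[CD] J. M. Charap and M. J. Duff, *Space-time topology and a new class of Yang–Mills instanton*, Phys. Lett. B 71 (1977), 219–221.

[CN] K.-S. Cheng and W.-M. Ni, *On the structure of the conformal Gaussian curvature equation on $\mathbb R^2$*, Duke Math. J. 62 (1991), 721–737; part II, Math. Ann. 290 (1991), 671–680.

[EH] G. Etesi and T. Hausel, *Geometric interpretation of Schwarzschild instantons*, J. Geom. Phys. 37 (2001), 126–136.

[GP] O. García-Prada, *Invariant connections and vortices*, Comm. Math. Phys. 156 (1993), 527–546.

[GT] D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.

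[MT] R. A. Mosna and G. M. Tavares, *New self-dual solutions of SU(2) Yang–Mills theory in Euclidean Schwarzschild space*, Phys. Rev. D 80 (2009), 105006.

[NO] Á. Nagy and G. Oliveira, *From vortices to instantons on the Euclidean Schwarzschild manifold*, arXiv:1710.11535.

[T] C. H. Taubes, *On the equivalence of the first and second order equations for gauge theories*, Comm. Math. Phys. 75 (1980), 207–227.

[Wa] H.-C. Wang, *On invariant connections over a principal fibre bundle*, Nagoya Math. J. 13 (1958), 1–19.

[Wi] E. Witten, *Some exact multipseudoparticle solutions of classical Yang–Mills theory*, Phys. Rev. Lett. 38 (1977), 121–124.

[WY] J. Wei and D. Ye, *Nonradial solutions for a conformally invariant fourth order equation in $\mathbb R^4$*, Calc. Var. Partial Differential Equations 32 (2008), 373–386.
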